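# A Short Proof of the Low SNR Capacity of Noncoherent Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sethuraman, Wang, Hajek and Lapidoth determined the low signal-to-noise ratio (SNR) capacity of noncoherent stationary Rayleigh fading channels under peak-power and average-power constraints. Their formulas cover single-antenna channels, multiple-antenna channels with sum constraints, transmit separable channels with individual constraints, and delay separable channels. A short, self-contained proof of all four formulas is given under the original hypotheses. The upper bound follows from the traces of the received signal's conditional covariance matrix and of its square. The lower bound follows from one Gaussian integral. Neither prediction theory nor a general weak-signal expansion theorem is used.

## I. Introduction

In this paper we give an elementary proof of the asymptotic capacity formulas of Sethuraman, Wang, Hajek and Lapidoth [1]. These concern discrete-time Rayleigh fading that is correlated in time and whose realization is unknown at both ends of the link. When the allowed peak and average powers tend to zero in a fixed ratio, capacity is quadratic in the SNR, and [1] finds the coefficient. We treat single-input single-output (SISO) channels first. The same argument then handles multiple-input multiple-output (MIMO) channels and channels with delay spread.

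The SISO formula first appeared in the work of Sethuraman and Hajek [2] and, without the average-power constraint, in that of Lapidoth and Wang [3]. The upper bounds in [1]–[3] use the chain rule to pass to the problem of predicting the fading from its noisy infinite past. The prediction error is given by the Szegő–Kolmogorov formula, which is then expanded at low SNR. With several transmit antennas, [1] also splits the noise among the antennas, and under individual constraints it optimizes over on-off patterns. Durisi et al. [4], [5] work with whole blocks, as we do. They bound the resulting log-determinant through the relation between mutual information and mean squared error, together with a noncausal estimation formula.

We bound the log-determinant by applying $\log(1+x)\ge x-x^2/2$ to each eigenvalue. The closest earlier arguments are those of Médard and Gallager [6] and Subramanian and Hajek [7], who bound mutual information by the "fourthegy," the trace of the squared conditional covariance matrix of the received signal. Their bound is not tight in the present problem. We observe that it becomes tight, in all four models, once the quadratic term of the output entropy is kept.

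The lower bounds in [1] and [3] invoke the second-order expansion of mutual information due to Prelov and Verdú [8]; see also [2], [9], [10]. We prove the case that is needed in a few lines, by showing that the output is Gaussian up to a relative entropy of fourth order in the SNR. The tool is the second-moment method for mixtures, which is standard in statistics [11]. The real version of the integral we use appears, for example, in [12, Lemmas 4 and 5], where it is also applied to mixtures with identity covariance. Our input distributions and the block argument of Appendix A are those of [1]–[3]. The same inputs were proposed for block fading by Srinivasan and Varanasi [13].

Section II gives the models and the four formulas, and Sections III to VI prove them. Beyond calculus and linear algebra, we use only basic properties of mutual information and the maximum-entropy property of the Gaussian law. Appendices B and C, which the main proof does not need, recover the remaining propositions of [1, Section II].

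## II. Channel Models and Main Results

Logarithms are natural. Every fading process $\{H_k\}$ is zero-mean, stationary and proper complex normal (PCN). Its autocorrelation function $R(\nu)=\mathsf E[H_{k+\nu}H_k^*]$ is assumed to satisfy

$$\lambda\triangleq\sum_{\nu=-\infty}^{\infty}|R(\nu)|^2<\infty .$$

When $R$ carries subscripts, $\lambda$ carries the same ones. Distinct fading processes are independent. The noise variables, denoted by $W$, are IID $\mathcal N_{\mathbb C}(0,1)$. The input, the fading and the noise are independent.

The SNR is $\rho>0$, and the peak-to-average ratio $\beta\ge1$ is fixed. An input is *admissible* if it meets the power constraints of the model at every time $k$. Peak constraints are to hold with probability one. In each model we define

$$C(\rho,\beta)\triangleq\lim_{n\to\infty}\frac1n\sup I(Z_1^n;Y_1^n),\qquad c(\beta)\triangleq\lim_{\rho\downarrow0}\frac{C(\rho,\beta)}{\rho^2},$$

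where the supremum is over admissible inputs. Our upper bounds hold for every $n$ and our lower bounds hold for the limit inferior in $n$, so the proofs do not rely on the existence of the first limit. The existence of the second is part of each proposition. Propositions 2.1 to 2.4 are the results of [1].

### A. SISO channels

*1) The Model:* The output at time $k$ is

$$Y_k=\sqrt\rho\,H_kZ_k+W_k,$$

where $R(0)=1$. The constraints are

$$|Z_k|\le1,\qquad \mathsf E|Z_k|^2\le1/\beta. \tag{1}$$

*2) Result:*

**Proposition 2.1 (Asymptotic Capacity).** *For every $\beta\ge1$,*

$$c(\beta)=\frac12\max_{0\le a\le1/\beta}\{a\lambda-a^2\}=\begin{cases}\dfrac{\lambda^2}{8}&\text{if }\lambda<2/\beta,\\[2mm] \dfrac{\lambda}{2\beta}-\dfrac1{2\beta^2}&\text{if }\lambda\ge2/\beta.\end{cases}$$

*3) Discussion:* In our proof $a$ is the average input power. The term $a\lambda$ comes from the conditional entropy of the output, and the term $-a^2$ from its unconditional entropy. The proof also gives $C(\rho,\beta)\le c(\beta)\rho^2+\rho^3/3$ at every SNR.

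### B. MIMO channels with sum power constraints

*1) The Model:* There are $n_{\rm T}$ transmit antennas, indexed by $t$, and $n_{\rm R}$ receive antennas, indexed by $r$. The outputs are

$$Y_k^{(r)}=\sqrt\rho\sum_tH_k^{(r,t)}Z_k^{(t)}+W_k^{(r)}, \tag{2}$$

where $\{H_k^{(r,t)}\}$ has autocorrelation function $R_{r,t}$. The input vectors satisfy $\|\mathbf Z_k\|_2\le1$ and $\mathsf E\|\mathbf Z_k\|_2^2\le1/\beta$. We write $c_{\rm S}$ for $c$.

*2) Result:* Let $\mathcal A(\beta)$ be the set of nonnegative vectors $\mathbf a=(a_1,\dots,a_{n_{\rm T}})$ with $\sum_ta_t\le1/\beta$.

**Proposition 2.2 (Asymptotic Capacity, Sum Constraints).** *For every $\beta\ge1$,*

$$c_{\rm S}(\beta)=\frac12\max_{\mathbf a\in\mathcal A(\beta)}\sum_r\Bigg\{\sum_ta_t\lambda_{r,t}-\Big(\sum_ta_tR_{r,t}(0)\Big)^2\Bigg\}.$$

### C. MIMO channels with individual power constraints

*1) The Model:* The channel is (2), with (1) imposed on each $Z_k^{(t)}$ separately. It is *transmit separable* if $R_{r,t}=\alpha_tR_r$ for some constants $\alpha_t\ge0$ and autocorrelation functions $R_r$. We write $c_{\rm I}$ for $c$.

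*2) Result:*

**Proposition 2.3 (Asymptotic Capacity, Transmit Separable).** *For a transmit separable channel and every $\beta\ge1$,*

$$c_{\rm I}(\beta)=\frac12\Big(\sum_t\alpha_t\Big)^2\max_{0\le a\le1/\beta}\sum_r\{a\lambda_r-a^2R_r^2(0)\}.$$

### D. SISO channels with delay spread

*1) The Model:* The output at time $k$ is

$$Y_k=\sqrt\rho\sum_{t=0}^{T-1}H_k^{(t)}Z_{k-t}+W_k,$$

where $\{H_k^{(t)}\}$ has autocorrelation function $R_t$. The input satisfies (1) and is zero before time $1$. The channel is *delay separable* if $R_t=\alpha_tR$ for some constants $\alpha_t\ge0$ and an autocorrelation function $R$. We write $c_{\rm DS}$ for $c$.

*2) Result:*

**Proposition 2.4 (Asymptotic Capacity, Delay Separable).** *For a delay separable channel and every $\beta\ge1$,*

$$c_{\rm DS}(\beta)=\frac12\Big(\sum_t\alpha_t\Big)^2\max_{0\le a\le1/\beta}\{a\lambda-a^2R^2(0)\}.$$

## III. SISO Channels

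In every model above, a block of outputs is PCN given the input. We therefore begin with two lemmas in the following setting. Let $Z$ be a random input, and let $K=K(Z)$ be a bounded, positive semidefinite $N\times N$ matrix that does not depend on $\rho$. Given $Z$, let $\mathbf Y$ have law $\mathcal N_{\mathbb C}(0,\mathsf I+\rho K)$, where $\mathsf I$ is the identity matrix.

**Lemma 3.1.** *Let $p=\frac1N\mathsf E\operatorname{tr}K$ and $q=\frac1N\mathsf E\operatorname{tr}K^2$. For every $\rho>0$,*

$$\frac1NI(Z;\mathbf Y)\le\frac{\rho^2}2(q-p^2)+\frac{\rho^3p^3}3 .$$

*Proof:* Since $\mathsf E\|\mathbf Y\|_2^2=N(1+\rho p)$, we have $h(\mathbf Y)\le N\log\big(\pi e(1+\rho p)\big)$. Also, $h(\mathbf Y|Z)=N\log(\pi e)+\mathsf E\log\det(\mathsf I+\rho K)$. Hence

$$\frac1NI(Z;\mathbf Y)\le\log(1+\rho p)-\frac1N\mathsf E\log\det(\mathsf I+\rho K). \tag{3}$$

For all $x\ge0$,

$$x-\frac{x^2}2\le\log(1+x)\le x-\frac{x^2}2+\frac{x^3}3 .$$

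The left inequality, applied to the eigenvalues of $\rho K$, shows that the subtracted term in (3) is at least $\rho p-\rho^2q/2$. The right inequality with $x=\rho p$ completes the proof. ∎

**Lemma 3.2.** *Let $Z$ have a fixed law with finite support, and let $\bar K=\mathsf EK$. As $\rho\downarrow0$,*

$$I(Z;\mathbf Y)=\frac{\rho^2}2\big(\mathsf E\operatorname{tr}K^2-\operatorname{tr}\bar K^2\big)+O(\rho^3).$$

*Proof:* Write $\varphi_S$ for the density of $\mathcal N_{\mathbb C}(0,S)$. Put $\Sigma=\mathsf I+\rho\bar K$ and $\mathbf V=\Sigma^{-1/2}\mathbf Y$. Given $Z$, the vector $\mathbf V$ has covariance $\mathsf I+A$, where

$$A=\rho\,\Sigma^{-1/2}(K-\bar K)\Sigma^{-1/2}=\rho(K-\bar K)+O(\rho^2),\qquad \mathsf EA=0 .$$

Thus $\mathbf V$ has density $f=\mathsf E\varphi_{\mathsf I+A}$ and covariance $\mathsf I$. It follows that $h(\mathbf V)=N\log(\pi e)-D$, where $D=\int f\log(f/\varphi_{\mathsf I})\ge0$. Subtracting $h(\mathbf V|Z)$ and using $\mathsf EA=0$ gives

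$$I(Z;\mathbf Y)=-\mathsf E\log\det(\mathsf I+A)-D=\frac{\rho^2}2\,\mathsf E\operatorname{tr}(K-\bar K)^2+O(\rho^3)-D .$$

It now suffices to show that $D=O(\rho^4)$.

Let $B$ be an independent copy of $A$. For small $\rho$ the matrix $M=(\mathsf I+A)^{-1}+(\mathsf I+B)^{-1}-\mathsf I$ is positive definite, so $\int_{\mathbb C^N}e^{-v^\dagger Mv}\,dv=\pi^N/\det M$. Therefore

$$\int\frac{\varphi_{\mathsf I+A}\,\varphi_{\mathsf I+B}}{\varphi_{\mathsf I}}=\frac1{\det\big((\mathsf I+A)M(\mathsf I+B)\big)}=\frac1{\det(\mathsf I-AB)}=1+\operatorname{tr}(AB)+O(\rho^4).$$

Average this over the finitely many values of $(A,B)$. Since $\mathsf E[AB]=0$, we obtain $\int f^2/\varphi_{\mathsf I}=1+O(\rho^4)$. By Jensen's inequality, $D\le\log\int f^2/\varphi_{\mathsf I}=O(\rho^4)$. ∎

*Proof of Proposition 2.1:* The lemmas apply to $Z=Z_1^n$ and $\mathbf Y=Y_1^n$, with $N=n$ and

$$K_{jk}=R(j-k)Z_jZ_k^* .$$

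For the upper bound, take any admissible input and let $a=\frac1n\sum_k\mathsf E|Z_k|^2\le1/\beta$. Then $p=a$. The peak constraint gives

$$\operatorname{tr}K^2=\sum_{j,k}|R(j-k)|^2|Z_j|^2|Z_k|^2\le\lambda\sum_j|Z_j|^2,$$

so $q\le a\lambda$. By Lemma 3.1,

$$\frac1nI(Z_1^n;Y_1^n)\le\frac{\rho^2}2\max_{0\le a\le1/\beta}\{a\lambda-a^2\}+\frac{\rho^3}3. \tag{4}$$

The right side depends neither on $n$ nor on the input, so it bounds $C(\rho,\beta)$.

For the lower bound, fix $n$ and $a\in[0,1/\beta]$, and use on-off frequency shift keying:

$$Z_k=Ue^{ik\Theta}. \tag{5}$$

Here $U\in\{0,1\}$ has mean $a$, and $\Theta$ is independent of $U$ and uniform on $\{2\pi l/n:0\le l<n\}$. This input is admissible. Since $\mathsf Ee^{i\nu\Theta}=0$ for $0<|\nu|<n$, we have $\bar K=a\mathsf I$. Moreover, $\mathsf E\operatorname{tr}K^2=na\lambda^{(n)}$, where

$$\lambda^{(n)}\triangleq\frac1n\sum_{j,k=1}^n|R(j-k)|^2=\sum_{|\nu|<n}\Big(1-\frac{|\nu|}n\Big)|R(\nu)|^2 .$$

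Sending independent copies of the block shows that $C(\rho,\beta)\ge\frac1nI(Z_1^n;Y_1^n)$; see Lemma A.1. Lemma 3.2 thus yields

$$\liminf_{\rho\downarrow0}\frac{C(\rho,\beta)}{\rho^2}\ge\frac12\big(a\lambda^{(n)}-a^2\big).$$

As $n\to\infty$, $\lambda^{(n)}$ increases to $\lambda$. Maximizing over $a$ then matches (4). The maximum is attained at $a=\min\{\lambda/2,1/\beta\}$, which gives the two cases. ∎

## IV. MIMO Channels with Sum Power Constraints

We first record what the two lemmas say about the channel (2), under either type of constraint. Given $\mathbf Z_1^n$, the output blocks at the different receive antennas are independent. The block at antenna $r$ has law $\mathcal N_{\mathbb C}(0,\mathsf I+\rho K_r)$, where

$$(K_r)_{jk}=\sum_tR_{r,t}(j-k)Z_j^{(t)}Z_k^{(t)*}. \tag{6}$$

Let $p_r=\frac1n\mathsf E\operatorname{tr}K_r$ and $q_r=\frac1n\mathsf E\operatorname{tr}K_r^2$.

The entropy of the output is subadditive over $r$, and its conditional entropy is additive. The mutual information is therefore at most the sum of those at the separate receive antennas, and Lemma 3.1 gives

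$$\frac1nI(\mathbf Z_1^n;\mathbf Y_1^n)\le\frac{\rho^2}2\sum_r(q_r-p_r^2)+\kappa\rho^3. \tag{7}$$

Because $p_r\le\sum_tR_{r,t}(0)$, we may take $\kappa=\frac13\sum_r\big(\sum_tR_{r,t}(0)\big)^3$ for every $n$ and every admissible input.

If the input has a fixed law with finite support and $\mathsf EK_r=p_r\mathsf I$ for every $r$, then Lemma 3.2, applied to $K=\operatorname{diag}(K_1,\dots,K_{n_{\rm R}})$, gives

$$\frac1nI(\mathbf Z_1^n;\mathbf Y_1^n)=\frac{\rho^2}2\sum_r(q_r-p_r^2)+O(\rho^3). \tag{8}$$

*Proof of Proposition 2.2:* For an admissible input, let $a_t=\frac1n\sum_k\mathsf E|Z_k^{(t)}|^2$. Then $\mathbf a\in\mathcal A(\beta)$ and $p_r=\sum_ta_tR_{r,t}(0)$. The Cauchy–Schwarz inequality in (6), with $\|\mathbf Z_k\|_2\le1$, gives

$$|(K_r)_{jk}|^2\le\sum_t|R_{r,t}(j-k)|^2\,|Z_j^{(t)}|^2 .$$

Summing over $j$ and $k$ shows that $q_r\le\sum_ta_t\lambda_{r,t}$. The upper bound follows from (7).

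For the lower bound, fix $\mathbf a\in\mathcal A(\beta)$ and let $\mathbf Z_k=\mathbf Ue^{ik\Theta}$, with $\Theta$ as in (5). The vector $\mathbf U$ is independent of $\Theta$. It equals the $t$-th standard basis vector with probability $a_t$ and is zero otherwise. This input is admissible, and

$$\mathsf EK_r=\Big(\sum_ta_tR_{r,t}(0)\Big)\mathsf I,\qquad q_r=\sum_ta_t\lambda_{r,t}^{(n)} .$$

Apply (8) and Lemma A.1, let $\rho\downarrow0$ and then $n\to\infty$, and maximize over $\mathbf a$. ∎

## V. MIMO Channels with Individual Power Constraints

In this section and the next, let $\alpha=\sum_t\alpha_t$. We assume $\alpha>0$, since otherwise the output is pure noise and both formulas are trivial.

*Proof of Proposition 2.3:* For an admissible input, let

$$P_k=\frac1\alpha\sum_t\alpha_t|Z_k^{(t)}|^2\le1,\qquad a=\frac1n\sum_k\mathsf EP_k\le\frac1\beta .$$

By (6), $(K_r)_{kk}=\alpha R_r(0)P_k$. By the Cauchy–Schwarz inequality,

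$$|(K_r)_{jk}|^2\le\alpha^2|R_r(j-k)|^2P_jP_k\le\alpha^2|R_r(j-k)|^2P_j .$$

Hence $p_r=\alpha aR_r(0)$ and $q_r\le\alpha^2a\lambda_r$. The upper bound follows from (7).

For the lower bound, fix $a\in[0,1/\beta]$ and send the same signal (5) from every antenna. Then

$$(K_r)_{jk}=\alpha\,Ue^{i(j-k)\Theta}R_r(j-k),$$

so $\mathsf EK_r=\alpha aR_r(0)\mathsf I$ and $q_r=\alpha^2a\lambda_r^{(n)}$. We conclude from (8) and Lemma A.1 as before. ∎

## VI. SISO Channels with Delay Spread

*Proof of Proposition 2.4:* As in [1], regard the $T$ taps as transmit antennas. The vectors $(Z_k,\dots,Z_{k-T+1})$ meet the individual constraints. Proposition 2.3 with $n_{\rm R}=1$ therefore gives the upper bound.

For the lower bound, fix $n$ and $a\in[0,1/\beta]$, and send (5) for $1\le k\le m$, where $m=n+T-1$. Given this input, the $n$ outputs $Y_T^m$ have law $\mathcal N_{\mathbb C}(0,\mathsf I+\rho K)$, where

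$$K_{jk}=\sum_t\alpha_tR(j-k)Z_{j-t}Z_{k-t}^*=\alpha\,Ue^{i(j-k)\Theta}R(j-k),\qquad T\le j,k\le m .$$

Thus $\bar K=\alpha aR(0)\mathsf I$ and $\mathsf E\operatorname{tr}K^2=n\alpha^2a\lambda^{(n)}$. Lemmas 3.2 and A.1 give

$$\liminf_{\rho\downarrow0}\frac{C(\rho,\beta)}{\rho^2}\ge\frac n{n+T-1}\cdot\frac{\alpha^2}2\big(a\lambda^{(n)}-a^2R^2(0)\big).$$

Let $n\to\infty$ and maximize over $a$. ∎

## Appendix A: Independent Input Blocks

The following argument is the one used in [1] and [3]. For the models without delay spread, set $T=1$.

**Lemma A.1.** *In each of the four models, every admissible input $Z_1^m$ with $m\ge T$ satisfies*

$$C(\rho,\beta)\ge\frac1mI(Z_1^m;Y_T^m).$$

*Proof:* Send independent copies $X_1,X_2,\dots$ of $Z_1^m$ in succession. This input is admissible. Let $\tilde Y_j$ consist of the last $m-T+1$ outputs of block $j$. These involve no input block other than $X_j$, so by stationarity $(X_j,\tilde Y_j)$ has the law of $(Z_1^m,Y_T^m)$. With $b=\lfloor\ell/m\rfloor$, the chain rule and the independence of the blocks give

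$$I(Z_1^\ell;Y_1^\ell)\ge I(X_1^b;Y_1^\ell)=\sum_{j=1}^bI(X_j;Y_1^\ell,X_1^{j-1})\ge\sum_{j=1}^bI(X_j;\tilde Y_j)=b\,I(Z_1^m;Y_T^m).$$

Divide by $\ell$ and let $\ell\to\infty$. ∎

## Appendix B: The Firm Upper Bounds

The prediction argument of [1] also yields spectral upper bounds, valid at every SNR, for SISO channels and for sum constraints. These too follow from (3), by the usual proof of Jensen's trace inequality. Let $S_{r,t}$ be the spectral density of $\{H_k^{(r,t)}\}$, and let

$$I_{r,t}(\rho)=\int_{-\pi}^{\pi}\log\big(1+\rho S_{r,t}(\omega)\big)\frac{d\omega}{2\pi}.$$

**Proposition B.1.** *Under the sum constraints, for every $\rho>0$,*

$$C(\rho,\beta)\le\max_{\mathbf a\in\mathcal A(\beta)}\sum_r\Bigg\{\log\Big(1+\rho\sum_ta_tR_{r,t}(0)\Big)-\sum_ta_tI_{r,t}(\rho)\Bigg\}.$$

*The SISO bound is the case $n_{\rm T}=n_{\rm R}=1$.*

*Proof:* Fix $r$ and a value of the input. For a unit vector $u\in\mathbb C^n$, put $w_{u,t}(\omega)=\big|\sum_ku_k^*Z_k^{(t)}e^{ik\omega}\big|^2$. By (6) and Parseval's identity,

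$$u^\dagger K_ru=\sum_t\int_{-\pi}^{\pi}S_{r,t}\,w_{u,t}\,\frac{d\omega}{2\pi},\qquad\sum_t\int_{-\pi}^{\pi}w_{u,t}\,\frac{d\omega}{2\pi}=\sum_k|u_k|^2\|\mathbf Z_k\|_2^2\le1 .$$

The function $x\mapsto\log(1+\rho x)$ is concave and vanishes at zero, so Jensen's inequality gives

$$\log(1+\rho\,u^\dagger K_ru)\ge\sum_t\int_{-\pi}^{\pi}\log(1+\rho S_{r,t})\,w_{u,t}\,\frac{d\omega}{2\pi}.$$

Sum over an orthonormal eigenbasis of $K_r$. Since $\sum_uw_{u,t}(\omega)=\sum_k|Z_k^{(t)}|^2$ for every $\omega$,

$$\log\det(\mathsf I+\rho K_r)\ge\sum_tI_{r,t}(\rho)\sum_k|Z_k^{(t)}|^2 .$$

Insert this in (3) and sum over $r$ as in Section IV. ∎

## Appendix C: IID Inputs

Define $c_{\rm IID}(\beta)$ like $c(\beta)$ for the SISO channel, but with the supremum restricted to IID inputs. The next formula is proved in [1] for absolutely summable $R$. Square-summability is enough.

**Proposition C.1.** *For every $\beta\ge1$,*

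$$c_{\rm IID}(\beta)=\frac12\max_{0\le a\le1/\beta}\{a+(\lambda-2)a^2\}.$$

*Proof:* For an admissible IID input with $\mathsf E|Z_1|^2=a$, we have $p=a$ and

$$q=\mathsf E|Z_1|^4+(\lambda^{(n)}-1)a^2\le a+(\lambda-1)a^2 .$$

Lemma 3.1 gives the upper bound. For the lower bound, let $Z_k$ take the values $0,1,-1$ with probabilities $1-a,\ a/2,\ a/2$. Then $\mathsf E|Z_1|^4=a$ and $\bar K=a\mathsf I$, and the input built in Lemma A.1 is IID. Apply Lemmas 3.2 and A.1, let $\rho\downarrow0$ and then $n\to\infty$, and maximize over $a$. ∎
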